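# The sharp well-posedness threshold for the periodic Majda–Biello system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For almost every $\alpha\in(0,4)$ we prove that the periodic Majda–Biello system is well-posed in $H^s$ if and only if $s>0$. For $s>0$, well-posedness is global and unconditional. In $L^2$, two different strong limits of smooth solutions can have the same initial datum. The best previous local and global results required $s>1/2$.

## 1. Introduction

We study the Majda–Biello system [MB]
$$u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+(uv)_x=0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1.1}$$
in the resonant range $\alpha\in(0,4)\setminus\{1\}$. Let $\mathcal H^s$ be the space of real pairs $w=(u,v)\in H^s\times H^s$ with $\int u=0$. A *solution* is a distributional solution in $L^\infty_t\mathcal H^0$.

For almost every $\alpha$, Oh [O1] proved local well-posedness for $s>1/2$ and showed that the solution map is not $C^3$ for $s<1/2$. He obtained global well-posedness for $s>5/7$ in [O2]. Wang and Yang [WY2] recently reached $s>1/2$ globally. Other coupled systems and nonzero means are treated in [YZ, WY1]. All these thresholds concern smooth solution maps. To my knowledge, no well-posedness result was known below $1/2$, and no failure of uniqueness was known. We determine the actual threshold.

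**Theorem 1.** *For almost every $\alpha\in(0,4)$ and every $s>0$, each datum in $\mathcal H^s$ has a solution $w\in C(\mathbb R;\mathcal H^s)$. It is unique in $L^\infty(I;\mathcal H^s)$ for every bounded interval $I\ni0$. It depends continuously on the datum, and*
$$\|w(t)\|_{H^s}\le Ce^{C|t|}\|w(0)\|_{H^s},\qquad C=C(\alpha,s,\|w(0)\|_{L^2}).$$

**Theorem 2.** *For almost every $\alpha\in(0,4)$, each datum in $\mathcal H^0$ has a solution that is a limit of smooth solutions in $C(\mathbb R;\mathcal H^0)$. There are arbitrarily small data with two such solutions that differ on every interval $[0,\tau]$. Hence, for $s\le0$, the solution map has no continuous extension $\mathcal H^s\to C([0,\tau];\mathcal D')$.*

By contrast, KdV is unconditionally well-posed in $L^2(\mathbb T)$ [BIT]. We make no claim about individual values of $\alpha$, such as rational ones.

**Method.** Section 2 uses differentiation by parts, as in [BIT, C], to remove all quadratic interactions except sparse chains of nearly resonant triads. These chains shift temporal frequencies by almost a full derivative. For $s>0$ we show that the shifts can be frozen at time zero, an idea introduced for mKdV by Takaoka and Tsutsumi [TT].

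This requires joint Diophantine bounds for three-, four- and five-wave interactions. We derive them from quantitative nondivergence [KM] and from an anisotropic version of Huang's duality argument [H].

At $s=0$, infinitely many triads are exponentially unstable. We arrange that each one triggers the next lower one, so that a disturbance arrives from infinite frequency in arbitrarily short time. This is the scenario that Lorenz [L] proposed for turbulence.

**Conventions.** We write $\langle x\rangle=1+|x|$. The exponent $\varepsilon>0$ is arbitrarily small and may change from line to line. Constants may depend on $\alpha$ and on fixed exponents. Write
$$\alpha=\alpha(r)=\frac{(1+r)^2}{1-r+r^2},\qquad |r|>1.$$
This is a diffeomorphism onto $(0,4)\setminus\{1\}$. We always assume that $r$ is transcendental.

## 2. The reduced equation

### Triads

A *mode* is $m=(\mathsf u,n)$ with $n\neq0$, or $m=(\mathsf v,n)$. Its frequency is $n_m=n$, and $\omega_m=n^3$ or $\alpha n^3$ respectively. Put $N_m=\langle n_m\rangle$. The mode $\bar m$ has the opposite frequency, so the Fourier coefficients satisfy $w_{\bar m}=\bar w_m$.

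A *triad* $T$ consists of modes $(\mathsf u,k),(\mathsf v,a),(\mathsf v,b)$ with $k+a+b=0$. Summing over ordered triads, (1.1) reads
$$\dot w_m=i\omega_mw_m+F_m,\qquad F_m=-\frac{in_m}2\sum_{T=(m,m',m_1)}\bar w_{m'}\bar w_{m_1}.$$
In particular, each $w_m$ is Lipschitz in time. Let $N_T=\max(|k|,|a|,|b|)$ and $\delta_T=\min(|k|,|b-ra|,|a-rb|)$. Then
$$\Phi_T:=\sum_{m\in T}\omega_m=k\big((1-\alpha)k^2+3\alpha ab\big)=(1-\alpha)k(b-ra)(b-a/r),\tag{2.1}$$
so $|\Phi_T|\sim N_T^2\delta_T$. Dyadic summation gives
$$\sum_{T\ni m}\frac{N_m}{N_T^2\langle\delta_T\rangle}\lesssim N_m^{-1+\varepsilon}.\tag{2.2}$$

Call $T$ *bad* if $\delta_T<\frac18\min(1,|r|-1)$, and *good* otherwise. Label a bad triad so that $\delta_T=|b-ra|$. Then $|a|<|b|$, its three frequencies are comparable, and each of $k,a,b$ determines it.

Two distinct bad triads are *adjacent* if they share a mode. Thus bad triads form disjoint *chains* $T_i$, with $\mathsf v$-frequencies $(a_i,a_{i+1})$. Each chain is disjoint from its conjugate. Let $X_m(w)$ be the contribution of bad triads to $F_m$.

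### Quartets

Fix a *root* mode $m$, with $n=n_m\ne0$ and $N=N_m$. A *quartet* $Q$ is a pair of ordered triads $T=(m,m',m_1)$, $T'=(\bar m',m_2,m_3)$ with $n':=n_{m'}\neq0$. Its modes are $m,m_1,m_2,m_3$, and $N_Q$ is their largest absolute frequency. We abbreviate $w_i=w_{m_i}$ and $n_i=n_{m_i}$. Put $\Psi_Q=\Phi_T+\Phi_{T'}$, $J_Q=\langle\delta_T\rangle$, and
$$c_Q=\begin{cases}-nn'/(2\Phi_T)&T\text{ good},\\ nn'/(2\Phi_{T'})&T\text{ bad},\ T'\text{ good},\\0&\text{otherwise.}\end{cases}$$
In all cases
$$|c_Q|\lesssim\frac{N|n'|}{N_T^2J_Q}\lesssim\frac1{J_Q}.\tag{2.3}$$

If $m'$ is a $\mathsf u$-mode, $Q$ is *pure*, and $\Psi_Q=-3\alpha n'(n+n_2)(n+n_3)$.

Otherwise $Q$ is *mixed*. Then $T$ and $T'$ have frequencies $(k,a,b)$ and $(l,c,-b)$, where $b=n'$, the $\mathsf u$-frequencies are $k,l$, and $n\in\{k,a\}$. On $V=\{k+l+a+c=0\}$ we have
$$\Psi_Q=\sigma q,\qquad \sigma=k+l,\qquad q=k^2-kl+l^2-\alpha(a^2-ac+c^2).$$
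The form $4q=(1-\alpha)\sigma^2+3(k-l)^2-3\alpha(a-c)^2$ is nondegenerate.

For $\rho_1\in\mathcal R=\{-1,r,1/r\}$ let $\lambda=a-\rho_1b$. Then $\delta_T$ is comparable to the smallest of the three values $|\lambda|$. On the plane $\lambda=0$ we have $\sigma q=\Phi_{T'}$, so there
$$\sigma=-(c+\rho_1b),\qquad q=(1-\alpha)\prod_{\rho_2\in\mathcal R\setminus\{\rho_1\}}(c+\rho_2b).\tag{2.4}$$

**Lemma 2.1.** *Suppose that $\lambda$ is not the form $\pm n$. At each nonzero point of $V$, the differentials of those of $\lambda,\sigma,q$ that vanish there, together with $dn$, are linearly independent. At most one of $\lambda,\sigma,q$ vanishes if $n=0$.*

*Proof.* By (2.4), the cone $q=0$ is transversal to all three planes $\lambda=0$, and $\lambda,\sigma,q$ have no common zero. On $\sigma=0$ we have $q=3(k^2-\alpha a^2)$. On $a=0$ the form $q$ is nondegenerate because $\alpha\ne1/4$. So the cone is also transversal to $\sigma=0$ and to $n=0$.

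If $n\ne0$, Euler's identity finishes the proof. If $n=\lambda=0$, then $k=a=0$ and $\sigma q\ne0$. If $n=\sigma=0$, then $q\neq0$. ∎

Fix a small $c_1=c_1(r)>0$. We call $Q$:

- *trivial* if $\{m_2,m_3\}=\{\bar m,\bar m_1\}$, which means $\Psi_Q=0$ for pure $Q$ and $\sigma=0$ for mixed $Q$;
- *resonant* if it is mixed, nontrivial, and $|q|\le c_1N_Q$;
- *nonresonant* if it is neither trivial nor resonant;
- *critical* if $J_Q\le c_1N$ and it is either resonant, or trivial with $\delta_T\ne|k|$.

Resonant quartets have $N_T\sim N_Q$, since $q\neq0$ when $k=a=0$. By Lemma 2.1, those with a given root and $N_Q\sim M$ lie within $O(1)$ of boundedly many arcs. On each arc two of $n_1,n_2,n_3$ are regular parameters, because their sum is constant. So Cauchy–Schwarz gives, for these quartets and nonnegative sequences $U^i$,
$$\sum_QU^1_{m_1}U^2_{m_2}U^3_{m_3}\lesssim\prod_i\|U^i\|_{\ell^2}.\tag{2.5}$$

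By (2.4), a nontrivial critical quartet satisfies
$$(k,l,a,c)=b\,(-1-\rho_1,\,1+\rho_2,\,\rho_1,\,-\rho_2)+O(J_Q),\qquad |b|\sim N,\quad \rho_1\ne\rho_2\in\mathcal R.\tag{2.6}$$
It has *type I* if $-1\in\{\rho_1,\rho_2\}$, and *type II* otherwise. In type I, one $\mathsf u$-mode other than the root has frequency $O(J_Q)$, and we call it *low*. All other modes of critical quartets are *high*. Critical quartets have three properties.

**(C1)** High modes have frequency $\rho n+O(J_Q)$, where $\rho=\pm r^i(1+r)^{i'}$ with bounded integers $i,i'$.

**(C2)** Each of $T,T'$ determines the other up to $O(1)$ choices, because the zeros in (2.4) are simple. Hence $\sum_Q|c_Q|\lesssim\log N$ for a fixed root.

**(C3)** Estimate (2.5) holds for critical quartets, and a low factor needs only an $\ell^\infty$ bound. This is clear for trivial quartets. In type I, fix the root and another high mode. Then $\Psi_Q=O(N^2)$ has derivative of size $N^2$ in the low frequency, which leaves $O(1)$ choices.

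### The reduction

Define $y=w-B-B'$, where
$$B_m=\frac n2\sum_{T\text{ good}}\frac{\bar w_{m'}\bar w_1}{\Phi_T},\qquad B'_m=-\sum_{Q\text{ nonresonant}}\frac{c_Q}{\Psi_Q}\bar w_1\bar w_2\bar w_3 .$$
Differentiate, and use $X(w)=X(w-B)+DX(w)B-X(B)$. This gives
$$\dot y_m=i\omega_my_m+X_m(y)+E_m+R_m,\qquad E_m=i\sum_{Q\text{ critical}}c_Q\bar w_1\bar w_2\bar w_3.\tag{2.7}$$
The remainder $R_m$ is the sum of three terms:

- (R1) $i\sum c_Q\bar w_1\bar w_2\bar w_3$, over the noncritical $Q$ that are trivial or resonant;
- (R2) $\sum(c_Q/\Psi_Q)(\bar F_1\bar w_2\bar w_3+\bar w_1\bar F_2\bar w_3+\bar w_1\bar w_2\bar F_3)$, over nonresonant $Q$;
- (R3) $X_m(w-B)-X_m(y)-X_m(B)$.

For a series $G$ in $w$, let $G^*$ be the series with the absolute values of its coefficients.

**Proposition 2.2.** *Let $W\geq0$, and let $\mathcal W$ be the $\ell^2$ norm of $W$ over frequencies $\gtrsim N$. With constants depending on $\|W\|_{\ell^2}$,*
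$$B_m^*(W)+NB_m'^*(W)+R_m^*(W)\lesssim N^{-1+\varepsilon}\mathcal W,\qquad \|E^*(W)\|_{\ell^2(N_m\sim N)}\lesssim\|W\|_{\ell^2(N_m\sim N)}.$$

*Proof.* Every monomial has a factor of frequency $\gtrsim N$. So (2.2) bounds $B^*$.

For $B'$ and (R2), use $F_i^*\lesssim N_Q$. We must sum $|c_Q|N_Q/|\Psi_Q|$. For mixed quartets, (2.3) gives
$$\frac{|c_Q|N_Q}{|\Psi_Q|}\lesssim\sum_{\lambda\ne\pm n}\frac1{\langle\lambda\rangle\langle\sigma\rangle\langle q/N_Q\rangle}.\tag{2.8}$$
The form $\pm n$ can be omitted because $|c_Q|\lesssim1/N_T$ when $\delta_T=|n|$. Sum over $N_Q\sim M$ in the local coordinates provided by Lemma 2.1. The result is $O(M^{-1+\varepsilon})$, which we then sum over dyadic $M\gtrsim N$.

For pure quartets put $x_i=n+n_i$, so that $x_2+x_3=n-n_1$. Then
$$\frac{|c_Q|N_Q}{|\Psi_Q|}\lesssim\frac N{N_T^2J_Q}\cdot\frac{N_Q}{|x_2x_3|}.\tag{2.9}$$
Fix $T$. Where $N_Q\gg N_T$, each term contains $W_2$ or $W_3$, and $\sum(W_2+W_3)/N_Q\lesssim\mathcal W$. In the remaining range, the last factor in (2.9) sums to $O(N_T^{1+\varepsilon}/\langle n-n_1\rangle)$. Since $J_Q+|n-n_1|\gtrsim N_T$, the sum over $T$ is $O(N^{-1+\varepsilon})$, as in (2.2).

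The bound for (R3) follows from those for $B$ and $B'$.

In (R1), resonant quartets have $|c_Q|\lesssim1/N_Q$, and (2.5) applies. Trivial quartets contribute $ic_Qw_m|w_1|^2$. Here $|c_Q|\lesssim1/N$, unless $m_1=(\mathsf u,k)$ with $\langle k\rangle\le c_1N$. In that case $c_Q=-1/(6\alpha k)+O(1/N)$, and the leading terms for $k$ and $-k$ cancel.

Finally, let $h\geq0$. By (C2),
$$\sum_Q h_mW_1W_2W_3\lesssim\Big(\sum_Th_m^2W_1^2\Big)^{1/2}\Big(\sum_{T'}W_2^2W_3^2\Big)^{1/2}.$$
One of $m_2,m_3$ is high, so duality bounds $E^*$. ∎

All the series converge absolutely, so (2.7) holds for every solution. By multilinearity, $R_m$ has Lipschitz constant $O(N_m^{-1+\varepsilon})$ on bounded subsets of $\ell^2$. Likewise, $B+B'$ is a strict contraction on a small ball of $\ell^2$.

## 3. Diophantine estimates

Call a bad triad $T$ *isolated* if it has no adjacent triad. Call it *regular* if $|\Phi_T|\ge N_T^{3/2}$ and $|\Phi_T-\Phi_{T'}|\ge N_T^{3/2}$ for each adjacent $T'$.

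**Proposition 3.1.** *For almost every $r$ the following hold for all $\varepsilon,\kappa,\theta,K>0$ and all large $N$. In (D1)–(D4) the bad triads have frequency $\sim N$.*

**(D1)** *We have $|b-ra|\gtrsim|a|^{-1-\varepsilon}$ for all integers $a\ne0$ and $b$. For at most $K$ consecutive bad triads, and integers $|\ell_i|\le K$ not all zero, $|\sum\ell_i\Phi_{T_i}|\ge N^{1-\varepsilon}$.*

**(D2)** *Fix $\rho=\pm r^i(1+r)^{i'}$. Let $T$ and $T'\ne T,\bar T$ be bad, with $\mathsf v$-frequencies $(a,b)$ and $(a',b')$. Then $N\langle a'-\rho a\rangle\delta_T\delta_{T'}\gtrsim N^{-\varepsilon}$.*

**(D3)** *Among five consecutive bad triads, at least one is regular.*

**(D4)** *Let $Q$ be nontrivial and critical, with $J_Q\le N^{1-\kappa}$. Let $T_0$ be a bad triad containing a high mode of $Q$, and let $\ell$ be an integer with $|\ell|\le K$. If $\ell=0$ or $NJ_Q\delta_{T_0}^2\le N^{-\kappa}$, then*
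$$|\Psi_Q+\ell\Phi_{T_0}|\ge N^{-\varepsilon}/\delta_{T_0}.$$

**(D5)** *There is an isolated bad triad with $N\le N_T\le N^{1+\theta}$ and $|\Phi_T|\lesssim N_T(\log N_T)^{-3/4}$.*

We use Borel–Cantelli over dyadic parameters. It suffices to work on a small interval $I$ around a transcendental number. On such an interval, the finitely many nonzero functions in $\mathbb Q(r)$ that occur are bounded above and below.

*Proof of (D1).* The first claim is Khinchin's theorem. For the second, there are $O(N^2)$ possible strings $(a_i)$, since $a_1,a_2$ determine $r$ within $O(1/N)$. The sum is affine in $\alpha$, with slope
$$a_1^3(1+r^3)\sum\ell_ir^{3(i-1)}+O(N^2).$$
So each string excludes a set of measure $O(N^{-2-\varepsilon})$. ∎

### Linear conditions

We use [KM, Theorem 5.2] for polynomial maps. Let $h(r)$ be a $d\times d$ matrix of polynomials of bounded degree, invertible on $3^dI$. Suppose that $\sup_I\operatorname{covol}(h(r)\Gamma)\gtrsim1$ for every nonzero subgroup $\Gamma\subset\mathbb Z^d$. Then the set of $r\in I$ for which $h(r)\mathbb Z^d$ has a nonzero vector shorter than $\eta$ has measure $O(\eta^c)$, for some $c>0$ depending only on $d$ and the degree.

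**Lemma 3.2.** *Let $L_1,\dots,L_d$ be a fixed basis of linear forms over $\mathbb Q(r)$. Let $t_i>0$ and $H\ge1$. Suppose that on every nonzero rational subspace some subfamily $(L_i)_{i\in S}$ restricts to a basis of forms, with $\prod_{i\in S}t_i\lesssim1/H$. Then the set of $r\in I$ for which the system $|L_i(x)|\le t_i$ has a solution $x\in\mathbb Z^d\setminus\{0\}$ has measure $O(H^{-c})$.*

*Proof.* Clear denominators and take $h=H^{-1/d}(L_i/t_i)_i$. On a subgroup, the minor indexed by $S$ is a nonzero integer polynomial of bounded degree, times a factor $\gtrsim1$. So its supremum on $I$ is $\gtrsim1$. A solution $x$ gives a vector of length $O(H^{-1/d})$. ∎

*Proof of (D2).* If $\rho=\pm1$, apply (D1) to $(a',b')-\rho(a,b)\neq0$. This gives $|a'-\rho a|\max(\delta_T,\delta_{T'})\gtrsim N^{-\varepsilon}$. Also $N\min(\delta_T,\delta_{T'})\gtrsim N^{-\varepsilon}$, which proves this case.

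Otherwise $\rho$ is a nonconstant function of $r$. Take the forms
$$L_0=a,\qquad L_1=b-ra,\qquad L_2=a'-\rho a,\qquad L_3=b'-ra',$$
with bounds $N,\delta,J,\delta'$ such that $J\geq1$ and $NJ\delta\delta'\le N^{-\varepsilon}$. By (D1) we may assume $\delta,\delta'\ge N^{-1-\varepsilon/2}$. Then $J\delta,J\delta'\le N^{-\varepsilon/2}$. We check Lemma 3.2 with $H=N^{\varepsilon/2}$.

- On a rational line, $L_1$ or $L_3$ is nonzero.
- On a rational plane, two of $L_1,L_2,L_3$ are independent. Indeed, their common kernel is spanned by $(1,r,\rho,r\rho)$, which lies in no rational plane.
- In dimensions three and four, $L_1,L_3$ are independent, because their common kernel lies in no rational hyperplane. Any completion has product at most $NJ\delta\delta'$. ∎

*Proof of (D3).* Put $e_i=a_{i+1}-ra_i$. Then $\Phi_{T_i}=C(r)a_1^2r^{2i}e_i+O(N)$ with $C(r)\ne0$. If $T_i$ is not regular, one of the forms $e_i$, $e_i-r^2e_{i+1}$, $e_{i-1}-r^2e_i$ is $O(N^{-1/2})$. Five such triads give at least three independent small forms.

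Use as variables the $a_i$ that occur in the small forms. Complete a basis of the small forms by some $e_i$, with bound $1$, and by $a_1$, with bound $O(N)$. The full product of bounds is $O(N^{-1/2})$.

On a proper nonzero rational subspace, $a_1$ is not needed, because the subspace does not contain $(1,r,r^2,\dots)$. Moreover, some small form is nonzero on it, since a small form kills a rational vector only if all the variables in that form vanish. So Lemma 3.2 applies with $H=N^{1/2}$. ∎

### Lattice points near cones

The case $J=N$ of the next lemma is due to Huang [H]. We adapt his bootstrap.

**Lemma 3.3.** *Let $\mathcal K$ be a compact subset of a smooth conic hypersurface in $(\mathbb R^2\times\mathbb R^2)\setminus\{0\}$ with two nonzero principal curvatures. Let $N\ge J\gtrsim1$ and $\Delta=NJ$. If $J\ne N$, assume that every point $(z',z'')\in\mathcal K$, with normal $(\xi',\xi'')$, has $z''\ne0$ and $\xi'\ne0$. Then the number of points of $N^{-1}\mathbb Z^2\times J^{-1}\mathbb Z^2$ within distance $\eta\le1$ of $\mathcal K$ is*
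$$O\big(\Delta^\varepsilon(\Delta^2\eta+\Delta)\big),$$
*uniformly under small smooth perturbations of the cone.*

*Proof.* After subdividing, the cone lies over a graph with nondegenerate Hessian. Its normals form the dual cone $\mathcal C^*$, which lies over the graph of the Legendre transform. The normals of $\mathcal C^*$ are the original points. So $\mathcal C^*$ satisfies the same hypotheses once the two factors $\mathbb R^2$ are swapped.

Let $\mathfrak m$ be a smooth compactly supported measure on the cone that is positive on $\mathcal K$. Stationary phase in the two angular variables, followed by radial integration by parts, gives
$$|\hat{\mathfrak m}(\xi)|\lesssim_A\langle\xi\rangle^{-1}\langle\operatorname{dist}(\xi,\mathcal C^*)\rangle^{-A}.$$
Majorize the $\eta$-neighbourhood of $\mathcal K$ by $C\eta\,\mathfrak m*\eta^{-4}\psi(\cdot/\eta)$, where $\psi\ge0$ and $\hat\psi$ has compact support. Let $\eta\ge\Delta^{-1+2\varepsilon}$. Poisson summation bounds the count by
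$$C\Delta^2\eta\Big(\Delta^{8\varepsilon}+\sum_{\substack{M\text{ dyadic}\\ \Delta^{2\varepsilon}\le M\lesssim1/\eta}}M^{-1}\#\{\xi\in N\mathbb Z^2\times J\mathbb Z^2:|\xi|\sim M,\ \operatorname{dist}(\xi,\mathcal C^*)\le\Delta^\varepsilon\}\Big).$$
By hypothesis, these sets are empty unless $M\gtrsim N$. Dividing by $M$ gives the same counting problem for $\mathcal C^*$. Its parameters are $N'=M/J$, $J'=M/N$ and $\Delta'=M^2/\Delta$, and its thickness is at most $1/\Delta'$.

Suppose that, for all cones as in the lemma, the count at thickness $1/\Delta$ is $O(\Delta^{\beta+\varepsilon})$. This is trivial for $\beta=2$. Then the count at thickness $\eta$ is
$$O\big(\Delta^{C\varepsilon}(\Delta^2\eta+\Delta^{2-\beta}\eta^{2-2\beta})\big).\tag{3.1}$$
Take $\eta=\Delta^{-\beta/(2\beta-1)}$. By monotonicity in $\eta$, we may replace $\beta$ by $(3\beta-2)/(2\beta-1)$. These iterates decrease to $1$. Now (3.1) and monotonicity prove the lemma. ∎

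*Proof of (D4).* Let $T_0$ have frequencies $(k_0,a_0,b_0)$, and suppose the bound fails with $\delta_{T_0}\sim\delta$. By (D1) we may assume $\delta\ge N^{-1-\varepsilon'}$, where $\varepsilon'\ll\varepsilon,\kappa$. Then $\Psi_Q,\Phi_{T_0}=O(N^2\delta)$. Since $|\sigma|\sim N$, both
$$\alpha_0=\alpha(b_0/a_0)\qquad\text{and}\qquad\mathfrak a=\frac{k^2-kl+l^2}{a^2-ac+c^2}$$
equal $\alpha+O(\delta/N)$. The pair $(Q,T_0)$ is described by four integers. Call it *parallel* if $Q$ has type I and its high modes are within $O(J_Q)$ of those of $T_0$.

*Nonparallel pairs.* Let $n$ be the shared frequency, $x_1,x_2$ two other frequencies of $Q$, and $\tilde n\ne n$ a $\mathsf v$-frequency of $T_0$. Then $\tilde n/n=h(\alpha_0)$, where $h(\alpha(r))$ is a Möbius function of $r$ that is regular at $r=1$. Regard $\mathfrak a$ as a function on the slice $n=1$. The point $(n,x_1,x_2,\tilde n)/N$ is within $O(\delta/N)$ of the cone over the graph of $h\circ\mathfrak a$. The Hessian determinant of $h\circ\mathfrak a$ is
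$$h'^2\Big(\det\nabla^2\mathfrak a+\frac{h''}{h'}\,\nabla^2\mathfrak a(\nabla^\perp\mathfrak a,\nabla^\perp\mathfrak a)\Big).$$

At the point where the line in (2.6) meets the slice, this determinant is an element of $\mathbb Q(r)$. To see that it is nonzero, let $r\downarrow1$. Since $\alpha'(1)=0$, we have $|h''/h'|\to\infty$. The point tends to a finite point of the nondegenerate conic $\mathfrak a=4$. There $\mathfrak a$ is smooth, and $\nabla^2\mathfrak a(\nabla^\perp\mathfrak a,\nabla^\perp\mathfrak a)\neq0$ because the conic has nonzero curvature.

So Lemma 3.3, with $J=N$, leaves $O(N^{3+2\varepsilon'}\delta)$ pairs. For each pair,
$$\partial_\alpha(\Psi_Q+\ell\Phi_{T_0})=-\alpha^{-1}(k^3+l^3+\ell k_0^3)+O(N^2).$$
Up to $o(1)$, the ratio $(k^3+l^3)/k_0^3$ equals $r^{\pm3}$ in type I and $\pm r^{3i}(1-r^3)$ in type II. Hence the derivative has size $N^3$, and each pair excludes measure $O(N^{-3-\varepsilon}/\delta)$. The total is $O(N^{2\varepsilon'-\varepsilon})$.

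*Parallel pairs.* Now the ratio is $1+o(1)$, so the same argument works unless $\ell=-1$. In that case the hypothesis gives $NJ_Q\delta^2\lesssim N^{-\kappa}$.

Let $x_1,x_2$ be the differences between the two unshared high frequencies of $Q$ and those of $T_0$. The low frequency is $-x_1-x_2\ne0$. Localize to $|x|\sim J\lesssim J_Q$. At $\alpha=\alpha_0$,
$$\Psi_Q-\Phi_{T_0}=\gamma_1x_1+\gamma_2x_2+O(NJ^2),$$
where $\gamma_1,\gamma_2$ are two entries of $3\alpha_0a_0^2(1,\varrho^2,1-\varrho+\varrho^2)$ and $\varrho=b_0/a_0$. The left side is $O(N^2\delta)$.

Hence $z=(a_0/N,b_0/N,x_1/J,x_2/J)$ is within $O(\delta/J)$ of a cone that is a smooth $O(J/N)$ perturbation of
$$z_4=-\varphi(z_2/z_1)z_3,\qquad \varphi=\gamma_1/\gamma_2.$$
Here $\varphi'\ne0$ and $|z_3|\sim1$. The Hessian determinant is $-\varphi'^2$, and the normal has nonzero second component. So Lemma 3.3 leaves $O(N^{2+2\varepsilon'}J\delta)$ pairs. Each confines $\alpha$ to an interval of length $O(\delta/N)$. The total measure is $O(N^{2\varepsilon'-\kappa})$. ∎

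*Proof of (D5).* We use two standard facts about continued fractions [K]. Almost surely the denominators satisfy $\log q_i\sim ci$. Given the earlier partial quotients, the next one exceeds $M$ with probability $\gtrsim1/M$.

Hence, for each $\theta'>0$, almost surely every late index interval $[i,(1+\theta')i]$ contains a partial quotient exceeding $i^{0.96}$. This gives integers $a\in[N,N^{1+\theta/2}]$ and $b$ with
$$|b-ra|\le a^{-1}(\log a)^{-0.95}.\tag{3.2}$$

Let $\eta=(\log a)^{-0.1}$, and let $\|\cdot\|$ denote the distance to $\mathbb Z$. If (3.2) holds and $\min(\|rb\|,\|a/r\|)<\eta$, then $\min(\|b^2/a\|,\|a^2/b\|)<2\eta$. By the Erdős–Turán inequality and van der Corput's second derivative test, $O(\eta M^2+M^{5/3})$ pairs with $a,|b|\sim M$ have this property. They exclude measure $O((\log M)^{-1.05})$, which is summable over dyadic $M$. So we may assume $\|rb\|,\|a/r\|\ge\eta$.

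Choose positive integers $t_1,t_2\le1/(2\eta)$ with $\|t_1rb\|\geq1/4$ and $\|t_2a/r\|\ge1/4$. Some $t\in\{t_1,t_2,t_1+t_2\}$ satisfies both $\|trb\|\geq1/8$ and $\|ta/r\|\ge1/8$. The triad with $\mathsf v$-frequencies $(ta,tb)$ is isolated, and $|\Phi_T|/N_T\lesssim t^2(\log a)^{-0.95}$. ∎

From now on, $r$ is as in Proposition 3.1.

## 4. Global bounds and existence

The nonlinearity in (1.1) is symmetric hyperbolic. By the standard energy method, smooth data have smooth solutions for as long as the $H^2$ norm stays bounded. These solutions conserve the $L^2$ norm.

Let $\chi\ge1$ be nondecreasing with $\chi(2x)\lesssim\chi(x)$, and put $\|w\|_\chi^2=\sum\chi(N_m)|w_m|^2$.

**Proposition 4.1.** *Smooth solutions satisfy $\|w(t)\|_\chi\le Ce^{C|t|}\|w(0)\|_\chi$, where $C$ depends only on $\alpha$, $\chi$ and a bound for $\|w(0)\|_{L^2}$.*

*Proof.* By (D3), there are weights $\chi_m=\chi_{\bar m}\sim\chi(N_m)$ that are constant on each bad triad that is not regular. Let $\mathcal D$ denote differentiation along the vector field $i\omega y+X(y)$. Put $Z_T=\prod_{m\in T}y_m$. Then
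$$\mathcal D\sum\chi_m|y_m|^2=-\sum_{T\text{ bad}}\gamma_T\operatorname{Im}Z_T,\qquad\gamma_T=2\sum_{m\in T}\chi_mn_m.$$
Here $\gamma_T=0$ unless $T$ is regular.

If adjacent triads $T,T'$ share the mode $m$, put $n_{TT'}=n_m$ and $Z_{TT'}=(Z_T/y_m)\overline{(Z_{T'}/y_m)}$. Then
$$\mathcal D\operatorname{Re}Z_T=-\Phi_T\operatorname{Im}Z_T+\sum_{T'}n_{TT'}\operatorname{Im}Z_{TT'}.$$
Define
$$\mathcal E(y)=\sum\chi_m|y_m|^2-\sum_{T\text{ regular}}\frac{\gamma_T}{\Phi_T}\operatorname{Re}\Big(Z_T+\sum_{T'}\frac{n_{TT'}Z_{TT'}}{\Phi_T-\Phi_{T'}}\Big).$$
The cubic and quartic terms in $\mathcal D\mathcal E$ cancel. Each regular $T$ leaves boundedly many quintic terms, with coefficients
$$\lesssim\frac{\chi(N_T)N_T^3}{|\Phi_T||\Phi_T-\Phi_{T'}|}\le\chi(N_T).$$
Proposition 2.2 gives $\|y\|_\chi+\|E+R\|_\chi\lesssim\|w\|_\chi$. Therefore $|\frac d{dt}\mathcal E(y)|\lesssim\|w\|_\chi^2$.

The correction terms in $\mathcal E$ have coefficients $O(\chi(N_T)N_T^{-1/2})$. The part of $y-w$ above frequency $M$ has $\chi$-norm $O(M^{-1/2+\varepsilon}\|w\|_\chi)$. Hence $\mathcal E(y)+C\|w\|_{\ell^2}^2\sim\|w\|_\chi^2$ for large $C$. Gronwall's inequality finishes the proof. ∎

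In particular, smooth solutions are global. For $s\ge0$, a compact subset of $\mathcal H^s$ is bounded in some norm $\|\cdot\|_\chi$ with $\chi(x)x^{-2s}\to\infty$. By Arzelà–Ascoli, smooth solutions with data in such a set are precompact in $C([-\tau,\tau];\mathcal H^s)$ for every $\tau$. Their limits are solutions and satisfy Proposition 4.1.

This proves existence in both theorems, and the growth bound. Given uniqueness, the same compactness gives continuous dependence.

## 5. Uniqueness for $s>0$

### A normal form on chains

Attach a formal marker $g_T=g_{\bar T}$ to each bad triad in $X$. The *support* of a term is the set of triads whose markers occur in it. The *charge* of a monomial $\prod\zeta_{m_i}$ is the formal sum $\sum e_{m_i}$, where $e_{\bar m}=-e_m$. Put $e_T=\sum_{m\in T}e_m$. On a chain, the $e_T$ are linearly independent, because each triad has its own $\mathsf u$-mode.

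**Lemma 5.1.** *Fix $K$, and let $N=N_m$ be large. Up to degree $K$ there are mutually inverse substitutions $y_m=Y_m(\zeta)=\zeta_m+\cdots$ and $\zeta_m=P_m(y)$ that transform $\dot y=i\omega y+X(y)$ into*
$$\dot\zeta_m=i(\omega_m+\mu_m)\zeta_m.$$
*Here $\mu_m=-\mu_{\bar m}$ is a polynomial in the $|\zeta_{m'}|^2$ with no constant term. All coefficients are real.*

*Each nonlinear term of $Y_m$, $P_m$ or $N^{-1}\mu_m\zeta_m$ has a connected support $S$, whose triads cover $m$ and, up to conjugation, all its variables. Its charge is $e_m+\sum_{T\in S}\ell_Te_T$, and its coefficient is*
$$O\Big(N^\varepsilon\min_{T\in S}(N\delta_T)^{-1}\Big).\tag{5.1}$$

*Proof.* We solve, degree by degree,
$$\sum_{m'}(\omega_{m'}+\mu_{m'})\zeta_{m'}\partial_{m'}Y_m-\omega_mY_m=-n_m\sum_{T=\{m,m',m''\}\text{ bad}}g_TY_{\bar m'}Y_{\bar m''}.$$
Each new coefficient of $Y_m$ appears multiplied by $\Theta=\sum\ell_T\Phi_T$. It is determined by boundedly many source terms, each equal to $O(N)$ times a product of earlier coefficients of $Y$ and $\mu/N$.

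If $\ell=0$, the monomial is $\zeta_m$ times a product of squared moduli, and we put the source into $\mu_m\zeta_m$. Otherwise we divide by $\Theta$, and $N/|\Theta|\le N^\varepsilon$ by (D1). The claims on supports and charges follow by induction.

For (5.1), let $T\in S$ maximize $|\Phi_T|$. If an earlier factor contains a triad with comparable $|\Phi|$, the induction hypothesis gives the bound. Otherwise $T$ is the newly added triad, $\ell_T=-1$, and $|\Theta|\sim|\Phi_T|$. Division by $\Theta$ then gives the bound.

These properties are preserved under composition, so they also hold for $P$. ∎

### Comparing two solutions

We may assume $0<s<1/4$. Let $w,\tilde w\in L^\infty([0,\tau];\mathcal H^s)$ be solutions with the same datum, where $\tau\le1$. Suppose that $D=\sup_t\|w-\tilde w\|_{H^s}>0$. For a quantity with values $f,\tilde f$ on the two solutions, put
$$[f]=\max(|f|,|\tilde f|)+|f-\tilde f|/D.$$
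This bracket is subadditive and submultiplicative. The sequence $W_m=[w_m]$ satisfies $\|W(t)\|_{H^s}\lesssim1$. Here and below, constants depend on the $H^s$ bounds but not on $D$ or $\tau$. Proposition 2.2 gives
$$[w_m-y_m]+[R_m]\lesssim N_m^{-1},\qquad\|[E]\|_{H^s}\lesssim1.$$

Apply Lemma 5.1 with $Ks\ge6$, and set the markers equal to $1$. For large $N=N_m$ define $\zeta_m=P_m(y)$. All truncation errors have bracket $O(N^{-2})$. Let $\delta_m$ be the least $\delta_T$ over bad $T\ni m$. If there is no such triad, put $\delta_m=1$; then $\zeta_m=y_m$ and $\mu_m=0$. Define $\Sigma_m$ by
$$\dot\zeta_m=i(\omega_m+\mu_m(0))\zeta_m+\Sigma_m.\tag{5.2}$$
The number $\mu_m(0)$ is the same for both solutions.

Let $U_m$ be $N^{-1}$ plus the sum of $W+[y]+[E]$ over $m$ and the modes within $K$ triads of $m$ on its chain. Then $\|U(t)\|_{H^s}\lesssim1$, and
$$\begin{gathered}[\zeta_m]\lesssim U_m,\qquad[y_m-\zeta_m]\lesssim\frac{N^{\varepsilon-s}}{N\delta_m}U_m,\qquad[\mu_m]\lesssim\frac{N^{-s}}{\delta_m},\\ [\Sigma_m]\lesssim\big(1+[\mu_m(t)-\mu_m(0)]\big)U_m.\end{gathered}\tag{5.3}$$

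**Lemma 5.2.** *Suppose that $[\mu_m(t)-\mu_m(0)]\lesssim N_m^\vartheta$ for all large $N_m$ and all $t\le\tau$, where $\vartheta\ge0$. Then every mode $m$ of large frequency that lies in a bad triad satisfies*
$$\big[|\zeta_m(t)|^2-|\zeta_m(0)|^2\big]\lesssim N_m^{\vartheta-s/2}\delta_m.$$

*Proof.* Choose a bad $T_0\ni m$ with $\delta_{T_0}=\delta_m=:\delta$, and put $\kappa=s/4$. Call a term *negligible* if its bracket is $O(N^{\kappa+\varepsilon-s}\delta)$. We have
$$\frac d{dt}|\zeta_m|^2=2\operatorname{Re}\sum_{m_0}\bar\zeta_m\,\partial_{m_0}P_m(y)\,(E_{m_0}+R_{m_0})+O(N^{-2}).$$
The factor $\bar\zeta_m$ supplies $N^{-s}$. Since $N^{-1}\lesssim N^\varepsilon\delta$, the terms containing $R$ are negligible.

*Step 1: localization to $T_0$.* Let $m'\in T_0$. If a nonlinear term of $P_{m'}$ or $Y_{m'}$ has support other than $\{T_0\}$, that support contains a triad adjacent to $T_0$. By (5.1) and (D2), its coefficient is $O(N^\varepsilon\delta)$.

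So, by (C2), we may keep only $m_0\in T_0\cup\bar T_0$. We may also replace $\partial_{m_0}P_m(y)$, and each $w_{m'}$ with $m'\in T_0\cup\bar T_0$, by polynomials in the $\zeta$-variables of $T_0\cup\bar T_0$.

*Step 2: the other high modes.* By (2.3) and (C3), the quartets in $E_{m_0}$ with $J_Q>N^{-\kappa}/\delta$ are negligible. The others have $J_Q\le N^{1-\kappa/2}$.

Let $m_i\notin T_0\cup\bar T_0$ be a high mode of $Q$. If it lies in a bad triad, then (C1) and (D2) give
$$(N\delta_{m_i})^{-1}\lesssim N^\varepsilon J_Q\delta.\tag{5.4}$$
The factor $J_Q$ is cancelled by $c_Q$. So (5.3) and (C3) allow us to replace $w_{m_i}$ by $\zeta_{m_i}$. A low factor is left unchanged.

For each $Q$ there remain boundedly many terms $\operatorname{Re}(i\gamma c_Q\Pi)$. Here $\gamma$ is real, and $\Pi$ is a monomial of charge
$$-(e_{m_0}+e_{m_1}+e_{m_2}+e_{m_3}+\ell e_{T_0}).$$
We have $|\gamma|\lesssim N^\varepsilon$. If $\ell\ne0$, then $|\gamma|\lesssim N^\varepsilon/(N\delta)$ by (5.1).

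*Step 3: phases.* If $\ell\ne0$ and $NJ_Q\delta^2>N^{-\kappa}$, then $|\gamma c_Q|\lesssim N^{\kappa+\varepsilon}\delta$, so these terms are negligible. If $\ell=0$ and $Q$ is trivial, then $\Pi$ is real and the term vanishes.

In the remaining cases, let $\Omega$ be the sum of the temporal frequencies of the factors of $\Pi$, including the shifts $\mu(0)$ in (5.2). We claim that
$$|\Omega|\gtrsim N^{-\varepsilon}/\delta.$$

First suppose $\ell\ne0$ and $NJ_Q\delta^2\le N^{-\kappa}$. By (D2), as in (5.4), each $\zeta_{m'}$ in $\Pi$ has $\delta_{m'}\ge\delta$. So the shifts are $O(N^{-s}/\delta)$. The claim follows from (D4) if $Q$ is nontrivial, and from $|\Phi_{T_0}|\sim N^2\delta$ if $Q$ is trivial.

Now suppose $\ell=0$ and $Q$ is nontrivial. Only the shifts of the high modes of $Q$ survive in $\Omega$. Let $\delta_*\le\delta$ be the least $\delta_{m_i}$ among these modes, including $m_0$. The shifts are $O(N^{-s}/\delta_*)$. Applied to the triad that attains $\delta_*$, (D4) gives $|\Psi_Q|\ge N^{-\varepsilon}/\delta_*$. This proves the claim.

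*Step 4: integration by parts.* The expression $\dot\Pi-i\Omega\Pi$ is a sum of terms in which one factor is replaced. Either $\zeta_{m'}$ becomes $\Sigma_{m'}$, with $[\Sigma_{m'}]\lesssim N^\vartheta U_{m'}$, or the low factor $w_i$ becomes $F_i$, with $|c_Q|[F_i]\lesssim1$. By (C3), including the boundary terms,
$$\Big[\sum_Q\gamma c_Q\int_0^t\Pi\,dt'\Big]\lesssim N^{\vartheta+\varepsilon-s}\delta.\qquad∎$$

By (5.1), a term of $\mu_m$ that contains $|\zeta_{m'}|^2$ has coefficient $O(N^\varepsilon/\delta_{m'})$. So Lemma 5.2 improves the exponent in its own hypothesis from $\vartheta$ to $\vartheta-s/4$. The hypothesis holds for $\vartheta=1$ by (5.3). After finitely many steps it holds for $\vartheta=0$, and hence $\|[\Sigma]\|_{H^s}\lesssim1$.

Now (5.2) gives $\|\zeta-\tilde\zeta\|_{H^s}\lesssim\tau D$ on frequencies above a large $N_0$. On those frequencies, (5.3) gives $\|[w-\zeta]\|_{H^s}\lesssim N_0^{-s/2}$. Below $N_0$, the original equation gives $|w_m-\tilde w_m|\lesssim N_0\tau D$. Therefore
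$$D\le\big(CN_0^{-s/2}+C(N_0)\tau\big)D.$$
This is impossible if we take $N_0$ large and then $\tau$ small, depending only on the $H^s$ bounds. Iteration and time reversal complete the proof of Theorem 1. ∎

## 6. Non-uniqueness in $L^2$

Let $\theta=\theta(\alpha)>0$ be small; it is fixed in Lemma 6.3. By (D5), choose isolated bad triads $T_j$, $j\ge1$, whose sizes $N_j=N_{T_j}$ satisfy
$$N_j^{1+\theta}\le N_{j+1}\le N_j^{1+3\theta/2},\qquad|\Phi_{T_j}|\lesssim N_j(\log N_j)^{-3/4}.$$
We take $N_1$ very large. The modes of $T_j\cup\bar T_j$ form *level* $j$. Modes in some level are *active*. Put
$$A_j=(\log N_j)^{-1/2},\qquad\tau_j=N_j^{-1+\theta/4}.$$
Then $\sum A_j^2$ is arbitrarily small, and $\Phi_{T_j}=o(N_jA_j)$.

We prescribe $y(0)$, supported on finitely many levels, with $|y_m(0)|\le A_j$ on level $j$. The map $w\mapsto y$ is invertible near $0$ in $\ell^2$. The resulting $w(0)$ is smooth, by iterating the bound on $w-y$ in Proposition 2.2.

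Because the triads are isolated, $X$ preserves the $\ell^2$ norm of each level and of the inactive part. Since $\|E+R\|_{\ell^2}\lesssim1$,
$$\|y(t)\|_{\ell^2(\text{inactive})}\lesssim t.\tag{6.1}$$

### The forcing on one level

Fix $j$ and put $N=N_j$. For $m\in T_j$ let $G_m=E_m+R_m$ and
$$\nu_m=-\sum_{m_1\text{ in levels}>j}\frac{nn'}{\Phi_T}|y_{m_1}|^2,\qquad T=(m,m',m_1).$$
Expand (2.1) for $|n_1|\gg|n|$. If $m$ is a $\mathsf u$-mode, the coefficient of $|y_{m_1}|^2$ is $-1/(3\alpha n_1)+O(N^2/|n_1|^3)$. Its leading part cancels between $m_1$ and $\bar m_1$. If $m$ is a $\mathsf v$-mode, the coefficient is
$$\pm\frac n{(1-\alpha)n_1^2}+O(N^2/|n_1|^3),\tag{6.2}$$
with sign $+$ if $m_1$ is a $\mathsf u$-mode and $-$ if it is a $\mathsf v$-mode.

**Lemma 6.1.** *For $t\le N^{-1/2}$ we have $|G_m|\lesssim N^{-1+\varepsilon}$. Suppose two such solutions have $y(0)=\tilde y(0)$ on levels $\le j$. Then, for $t\le\tau_j$,*
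$$\tilde G_m-G_m=i(\tilde\nu_m-\nu_m)y_m+O\big(N^{-1+\varepsilon}(d+N^{-1/5})\big),\qquad d=\max_{m'\in T_j}|\tilde y_{m'}-y_{m'}|.$$

*Proof.* We first show that a critical quartet with root in $T_j$ and $c_Q\ne0$ has at least two inactive high modes. Its active high modes lie on level $j$. Since $c_1$ is small, we can compare frequency ratios.

- If $Q$ is trivial and $m_1$ is active, then $T=T_j$, so $c_Q=0$.
- In type II, the two $\mathsf u$-frequencies have ratio near $-r^{\pm1}$, and the two $\mathsf v$-frequencies have ratio near $-r^{\pm2}$. Neither pair can lie on one level.
- In type I, a second active high mode would lie in $T_j$. The third high frequency would then differ from that of $T_j$ by the nonzero low frequency. This forces $|\Psi_Q|\gtrsim N^2$, which is incompatible with $|q|\le c_1N_Q$.

By (C2) and (6.1), $|E_m|\lesssim N^\varepsilon(N^{-1}+t)^2$. With Proposition 2.2, this proves the first claim. It also shows that $E_m$ is negligible in the second.

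Let $w^\flat$ be the restriction of $w$ to $|n|\le N$, and let $w^\sharp$ be the restriction of $y$ to levels $>j$. For $t\le\tau_j$,
$$\|w-w^\flat-w^\sharp\|_{\ell^2}\lesssim N^{-1/2+\varepsilon}.\tag{6.3}$$
Consider a monomial in $w^\flat+w^\sharp$ of degree at most four, whose total frequency is nonzero and at most $N$ in size. The levels are widely separated and $r$ is irrational. So its $w^\sharp$-factors, if any, form one conjugate pair or one whole triad.

It follows that a quadratic term has no such factor, and that a cubic term with such a factor comes from a trivial quartet. Thus $w^\sharp$ does not contribute to $B$ or $B'$ at frequencies $|n|\le N$, nor to (R3). Its contribution to (R1) is $i\nu_mw_m$.

In (R2), a conjugate pair inside $F_i$ gives $n_i=0$, so the term vanishes. Any other term with factors on a level $j'>j$ has $N_Q\gtrsim N_{j'}\gg N$. By (2.8), (2.9) and the last assertion of Lemma 2.1, its coefficient is $O(1/(NN_Q))$. By Cauchy–Schwarz in the other factors, these terms total $O(N^{-2})$. The Lipschitz bound for $R_m$ and (6.3) now give
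$$R_m(w)=R_m(w^\flat)+i\nu_my_m+O(N^{-3/2+\varepsilon}).$$

It remains to compare $w^\flat$ and $\tilde w^\flat$. On levels below $j$, Gronwall's inequality gives $\|\tilde y-y\|_{\ell^2}\lesssim t$, because $N_{j-1}\tau_j\le1$. On inactive modes we use (6.1). For $|n|\le N$,
$$y=w^\flat-(B+B')(w^\flat)+O_{\ell^2}(N^{-1/2+\varepsilon}).$$
Since $B+B'$ is a strict contraction, $\|\tilde w^\flat-w^\flat\|_{\ell^2}\lesssim d+N^{-1/5}$. The Lipschitz bound for $R_m$ finishes the proof. ∎

### Hyperbolic coordinates

Relabel the modes of $T_j$ as $0,1,2$, conjugating if necessary, so that $n_0=-N$ and $n_1,n_2>0$. Put $Z=y_0y_1y_2$. For $t\le N^{-1/2}$,
$$\frac d{dt}|y_i|^2=-2n_i\operatorname{Im}Z+O(N^{-1+\varepsilon}).\tag{6.4}$$
Let $\xi_0=e^{i(\omega_1+\omega_2)t}y_0=|\xi_0|e^{i\phi}$, and let $\xi_i=e^{-i\omega_it}y_i$ for $i=1,2$. Up to errors $O(N^{-1+\varepsilon})$,
$$\dot\xi_0=i\Phi_{T_j}\xi_0+iN\bar\xi_1\bar\xi_2,\qquad\dot\xi_1=-in_1\bar\xi_0\bar\xi_2,\qquad\dot\xi_2=-in_2\bar\xi_0\bar\xi_1.$$
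Define $\Lambda=\sqrt{n_1n_2}\,A_j$ and
$$p_\pm=\sqrt{N/n_1}\,\xi_1\mp ie^{-i\phi}\sqrt{N/n_2}\,\bar\xi_2.$$
Then
$$\operatorname{Im}Z=\frac{\sqrt{n_1n_2}}{4N}|\xi_0|\big(|p_-|^2-|p_+|^2\big).\tag{6.5}$$

We take $y_0(0)=A_j$. *Box $j$* is the region $|p_\pm|\le c_2A_j$, where $c_2$ is a small constant. While the solution stays in it and $t\le N^{-1/2}$, (6.4) gives $|\xi_0|=A_j(1+O(c_2^2))$. Also $|\dot\phi|\lesssim(c_2^2+o(1))\Lambda$. Hence
$$|\dot p_\pm\mp\Lambda p_\pm|\le\tfrac1{100}\Lambda(|p_+|+|p_-|)+O(N^{-1+\varepsilon}).\tag{6.6}$$

Within the box, the region $|p_+|\ge\max(\frac12|p_-|,N^{-3/2})$ is forward invariant, and $|p_+|$ grows there at rate at least $\Lambda/2$. A solution in this region leaves the box within time $O(\log N/\Lambda)\ll\tau_j$.

Suppose $|p_-(0)|=N^{-\theta}$ and the solution stays in the box up to time $2t_*\in[\tau_j,N^{-1/2}]$. Then it avoids that region on $[0,t_*]$. By (6.6), on $[0,t_*]$,
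$$|p_+|\le\max(\tfrac12|p_-|,N^{-3/2}),\qquad|p_\pm|\lesssim N^{-\theta}e^{-\Lambda t/2}+N^{-3/2}.\tag{6.7}$$

**Lemma 6.2.** *For every $j_*$ there are data supported on levels $j\le j_*$, with $y_0(0)=A_j$ and $p_-(0)=N_j^{-\theta}$ on level $j$, whose solution stays in box $j$ up to time $N_j^{-1/2}$ for every $j\le j_*$.*

*Proof.* We use a shooting argument of Ważewski type. Let the values $x_j=p_+(0)$ range over the polydisc $|x_j|\le c_2A_j$. Let $t_j$ be the minimum of $N_j^{-1/2}$ and the exit time from box $j$. By (6.6), exit occurs only through $|p_+|=c_2A_j$, and it is transversal. So $t_j$ is continuous in $x$.

The map $x\mapsto(p_+^{(j)}(t_j))_j$ is therefore continuous. Its $j$-th component equals $x_j$ when $|x_j|=c_2A_j$. The linear homotopy to the identity does not vanish on the boundary, so the map has a zero. At that point no exit occurs. ∎

Let $w$ be this solution. Define $\tilde w$ by changing the sign of $y_2(0)$, and of its conjugate, on level $j_*$ only. This exchanges $p_+(0)$ and $p_-(0)$ on that level. So $\tilde w$ leaves box $j_*$ before time $\tau_{j_*}$.

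### The cascade

**Lemma 6.3.** *Let $j<j_*$. If $\tilde w$ leaves box $j+1$ by time $\tau_{j+1}$, then it leaves box $j$ by time $\tau_j$.*

*Proof.* Suppose not. Then (6.7) holds on level $j$ for both solutions up to time $\tau_j/2$. Put $N=N_j$ and $M=N_{j+1}$. We bound the Melnikov-type integral
$$\mathcal M=\int_0^{\tau_j/2}\nu\operatorname{Im}Z\,dt,\qquad\nu=\sum_{m\in T_j}(\tilde\nu_m-\nu_m),$$
from above and from below.

*Upper bound.* The unforced triad conserves
$$H=\operatorname{Re}Z-\frac{\Phi_{T_j}}{2n_1}|y_1|^2,$$
so $\dot H=dH(y)\,G$. Write $|p|=|p_+|+|p_-|$. Then $|H|\lesssim|p|^2$ and $|dH|\lesssim|p|$. Lemma 6.1 gives
$$\Big|\frac d{dt}(\tilde H-H)+\nu\operatorname{Im}Z\Big|\lesssim N^{-1+\varepsilon}\min\big(d+N^{-1/5},\,|p|+|\tilde p|\big).$$
By Gronwall's inequality, $d\lesssim N^{-1}e^{C\Lambda t}$ with $C=C(\alpha)$. Use this bound while $\Lambda t\le(\log N)/(2C)$, and use (6.7) afterwards. The minimum is then $O(N^{-\gamma})$, where $\gamma=\min(\frac15,\frac1{4C})$.

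Fix $\theta=\gamma/10$. The difference $\tilde H-H$ vanishes at time $0$ and is $O(N^{-3})$ at time $\tau_j/2$. Hence
$$|\mathcal M|\lesssim N^{-2-9\theta}.\tag{6.8}$$

*Lower bound.* Let $\mathcal I=|y_1|^2$ on level $j+1$. The two solutions have the same initial moduli there. By (6.4), on that level,
$$|\tilde y_i|^2-|y_i|^2=\frac{n_i}{n_1}(\tilde{\mathcal I}-\mathcal I)+O(N^{-1}).$$
The frequencies $(k,a,b)$ of $T_{j+1}$ satisfy
$$\frac1k-\frac1a-\frac1b=-\frac{r^2+3r+1+o(1)}{a\,r(1+r)},$$
and $r^2+3r+1\ne0$. The $\mathsf v$-frequencies of $T_j$ have a sum of size $N$. So (6.2) gives
$$\nu=\Gamma(\tilde{\mathcal I}-\mathcal I)+O\big(N^{-2}+NN_{j+2}^{-2}\big),\tag{6.9}$$
where $\Gamma$ is a real constant with $|\Gamma|\sim N/M^2$.

When $\tilde w$ exits box $j+1$, (6.4) forces $\tilde{\mathcal I}\gtrsim A_{j+1}^2$. This persists for a time $\gtrsim1/M$. For $w$ we use (6.7) on level $j+1$. Thus
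$$\int_0^{2\tau_{j+1}}\tilde{\mathcal I}\,dt\gtrsim M^{-1-\varepsilon},\qquad\int_0^{\tau_j}\mathcal I\,dt\lesssim M^{-1-2\theta+\varepsilon}.$$
On level $j$, (6.5) and (6.7) give
$$-CN^{-3}\le\operatorname{Im}Z\lesssim A_jN^{-2\theta},\qquad\int_0^{\tau_j/2}|\operatorname{Im}Z|\,dt\lesssim N^{-1-2\theta}.$$
Since $\tau_{j+1}\ll1/N$, (6.6) also gives $\operatorname{Im}Z\sim A_jN^{-2\theta}$ on $[0,2\tau_{j+1}]$.

Because $\tilde{\mathcal I}\ge0$, we need no information about $\tilde{\mathcal I}$ after its first excursion. From (6.9),
$$|\mathcal M|\ge cN^{1-2\theta-\varepsilon}M^{-3}-CN^{-3}-CN^{-2\theta}N_{j+2}^{-2}.$$
The ratio of the last term to the first is $O(N^{\varepsilon}M^{1-2\theta}/N)=O(N^{\varepsilon-\theta/2})$. Hence $|\mathcal M|\gtrsim N^{-2-7\theta}$, which contradicts (6.8). ∎

*Proof of Theorem 2.* By downward induction, $\tilde w$ leaves box $j$ by time $\tau_j$ for every $j\le j_*$. So on level $j$,
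$$\max_{t\le\tau_j}|\tilde y_1|\gtrsim A_j,\qquad\max_{t\le\tau_j}|y_1|\lesssim N_j^{-\theta},\tag{6.10}$$
with constants independent of $j$ and $j_*$.

Let $j_*\to\infty$. All the data lie in a fixed compact subset of $\mathcal H^0$, and $\|w(0)-\tilde w(0)\|_{L^2}\to0$. By Section 4, along a subsequence both solutions converge in $C(\mathbb R;\mathcal H^0)$. The limits are solutions with the same datum, whose norm is $O((\log N_1)^{-1/2})$.

The bounds (6.10) pass to the limit for every $j$. Since $\tau_j\to0$, the two limits differ on every interval $[0,\tau]$. ∎

## References

[BIT] A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011).

[C] E. Compaan, *Smoothing and global attractors for the Majda–Biello system on the torus*, arXiv:1509.00776.

[H] J.-J. Huang, *The density of rational points near hypersurfaces*, Duke Math. J. 169 (2020); arXiv:1711.01390.

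[K] A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.

[KM] D. Kleinbock, G. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998).

[L] E. Lorenz, *The predictability of a flow which possesses many scales of motion*, Tellus 21 (1969).

[MB] A. Majda, J. Biello, *The nonlinear interaction of barotropic and equatorial baroclinic Rossby waves*, J. Atmospheric Sci. 60 (2003).

[O1] T. Oh, *Diophantine conditions in well-posedness theory of coupled KdV-type systems: local theory*, Int. Math. Res. Not. (2009), 3516–3556.

[O2] T. Oh, *Diophantine conditions in global well-posedness for coupled KdV-type systems*, Electron. J. Differential Equations (2009), No. 52.

[TT] H. Takaoka, Y. Tsutsumi, *Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition*, Int. Math. Res. Not. (2004).

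[WY1] K. Wang, X. Yang, *Mean effects on critical well-posedness for Majda–Biello systems on the torus*, arXiv:2603.03145.

[WY2] K. Wang, X. Yang, *Global well-posedness of the periodic Majda–Biello systems in the resonant case*, arXiv:2610.22260.

[YZ] X. Yang, B.-Y. Zhang, *Well-posedness and critical index set of the Cauchy problem for the coupled KdV-KdV systems on $\mathbb T$*, arXiv:1907.05580.
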